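# Short proofs of the Bukovský–Dehornoy theorems for extender-based Prikry forcing and Radin forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Hayut's intersection theorems for extender-based Prikry forcing, interleaved collapses, and Mitchell-increasing sequences of length less than $\kappa^+$. The proofs use no Prikry-type poset, no genericity criterion, and no lifting of embeddings. The same method identifies the intersection model at length $\kappa^+$, where the usual form of the theorem fails.

## 1. Introduction

Let $M_n$ be the finite iterates of $V$ by a normal measure, $M$ their direct limit, and $P$ the critical sequence. Bukovský [1] and Dehornoy [2] proved that $\bigcap_n M_n=M[P]$. There are versions for Magidor forcing by Dehornoy [3], for tree Prikry forcing by Hamkins [5], and for Boolean ultrapowers by Fuchs and Hamkins [4].

Hayut [6] extended the theorem to Gitik–Sharon forcing, extender-based Prikry forcing, interleaved collapses, and Radin forcing of length less than $\kappa^+$. For Radin forcing he reports related unpublished work of Cummings and Woodin, and he shows that the theorem fails at length $\kappa^+$. His are the only proofs we know in this generality.

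The Prikry and Gitik–Sharon cases already have a proof of a few lines, recalled in §2. We simplify all the other cases.

Throughout, $j_{\alpha\beta}:M_\alpha\to M_\beta$ are the maps of an iteration of $M_0=V$, the map $j:V\to M$ is the embedding into its last model, and $\kappa_\alpha=j_{0\alpha}(\kappa)$. For iterations of length $\omega$ we write $k_n=j_{n\omega}$.

### Extenders and collapses

Let $E$ be an extender whose embedding $j_{01}:V\to M_1$ has critical point $\kappa$. Assume that $\kappa<\lambda<j_{01}(\kappa)$, that ${}^\kappa M_1\subseteq M_1$, and that
$$M_1=\{j_{01}(f)(\gamma): f:\kappa\to V,\ \gamma<\lambda\}.$$
A normal measure is the case $\lambda=\kappa+1$. Iterate $E$ for $\omega$ steps and put $\lambda_n=j_{0n}(\lambda)$.

Let $\mathbb P$ consist of the partial functions $\lambda\to\kappa^{<\omega}$ of size at most $\kappa$, ordered by extension. For $p\in j_{0n}(\mathbb P)$, obtain $p^+$ from $j_{n,n+1}(p)$ by appending $\alpha$ to the value at $j_{n,n+1}(\alpha)$, for each $\alpha\in\operatorname{dom}p$. Let $H_0\subseteq\mathbb P$ be $V$-generic, and let $H_{n+1}$ be the filter generated by $\{p^+:p\in H_n\}$. For $\beta<j(\lambda)$ put
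$$G(\beta)=\bigcup\{k_n(p)(\beta): n<\omega,\ p\in H_n,\ \beta\in\operatorname{dom}k_n(p)\}.$$

For the statements involving collapses, suppose that $K\in V$ is $M_1$-generic for $\operatorname{Col}(\mu,{<}\kappa_1)^{M_1}$, where $\mu\in(\kappa,\kappa_1)$ is regular in $M_1$. Let $K_0$ be $V$-generic for $\operatorname{Col}(\omega_1,{<}\kappa)$. Put $K_{n+1}=j_{0n}(K)$, $K_{\le n}=K_0\times\dots\times K_n$, and $\vec K=\langle K_n:n<\omega\rangle$.

**Theorem A.**

(a) $\bigcap_n M_n[H_n]=M[G]$. In this model $\operatorname{cf}j(\kappa)=\omega$ and $2^{j(\kappa)}=|j(\lambda^\kappa)|$. If $2^\kappa=\kappa^+$, it has the same cardinals as $M$.

(b) If $E$ is a normal measure, then $\bigcap_n M_n[K_{\le n}]=M[\vec K]$.

(c) $\bigcap_n M_n[K_{\le n}][H_n]=M[\vec K][G]$.

Under the usual assumptions $2^\kappa=\kappa^+$ and $\lambda^\kappa=\lambda$, part (a) gives the value $2^{j(\kappa)}=j(\lambda)$ stated in [6]. Some such assumption is implicit there, since König's theorem excludes that value when $\operatorname{cf}\lambda=\omega$.

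### Sequences of measures

A *measure sequence* is a pair $u=(\kappa,\vec U)$, where $\vec U=\langle U_\gamma:\gamma<\ell\rangle$ is a possibly empty sequence of normal measures on $\kappa$. Write $u{\restriction}\gamma=(\kappa,\vec U{\restriction}\gamma)$.

The *iteration of $u$* is defined as in [6]. An index $\gamma<j_{0\alpha}(\ell)$ is *available* at stage $\alpha$ unless $\alpha$ is a limit and $j_{\eta\alpha}(\gamma_\eta)=\gamma$ for cofinally many $\eta<\alpha$. Let $\gamma_\alpha$ be the least available index, and let
$$M_{\alpha+1}=\operatorname{Ult}\bigl(M_\alpha,\ j_{0\alpha}(\vec U)_{\gamma_\alpha}\bigr).$$
Take direct limits at limit stages. Stop at the first stage $\delta$ with no available index, and put
$$P=\langle\kappa_\alpha:\alpha<\delta\rangle,\qquad \Gamma=\langle j_{\alpha\delta}(\gamma_\alpha):\alpha<\delta\rangle.$$

**Theorem B.** Suppose that $\vec U$ is Mitchell increasing and $0<\ell\le\kappa^+$. Then
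$$\bigcap_{\alpha<\delta}M_\alpha[P{\restriction}\alpha]=M[P,\Gamma].$$
This model is closed under $\kappa$-sequences. It equals $M[P]$ if and only if $\ell<\kappa^+$.

### What is new

The proof of A(a) in [6] obtains countable closure from Rudin–Keisler directedness and elementary submodels. It then introduces auxiliary tree Prikry forcings, applies a genericity criterion of Merimovich, and proves that the resulting generic sequences are unique up to a shift. We replace these steps by cutting $G(\beta)$ at its first entry $\ge\kappa_n$. A single formula, in Lemma 3, then handles all three parts of Theorem A.

For $\ell<\kappa^+$, the proof in [6] first establishes closure under $\kappa$-sequences using canonical functions. It then computes $\operatorname{cf}\delta$ in three cases, lifts the iteration maps, and argues by induction on $\kappa$ and $\ell$. We need none of these steps. Instead we observe that $M_{\alpha+1}[P{\restriction}\alpha]$ lies inside suitable *finite* iterates of $V$, and we run the classical argument on those. Finite supports go back to Kunen [8], and Fuchs and Hamkins [4] use related directed systems of ultrapowers.

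The identification of the intersection at $\ell=\kappa^+$ appears to be new. It answers the last question of [6] for that length. We do not treat longer sequences.

We assume only textbook facts about forcing and iterated ultrapowers [7, 8].

## 2. The classical argument

As usual, $M[A]$ is the least inner model of ZFC that includes $M$ and contains $A$. If $A$ is a set of ordinals, it is the union of the models $L[x,A]$ for sets of ordinals $x\in M$.

**Lemma 1.** Let $N$ be an inner model of ZFC included in each of the inner models $W_i$. If every set of ordinals in $\bigcap_i W_i$ belongs to $N$, then $N=\bigcap_i W_i$.

*Proof.* An $\in$-minimal counterexample $x$ is a subset of some $V_\theta^N$. A bijection in $N$ between $V_\theta^N$ and an ordinal turns $x$ into a set of ordinals in $\bigcap_i W_i$. So $x\in N$. ∎

Suppose that $M_{n+1}=\operatorname{Ult}(M_n,j_{0n}(\mathcal V_n))$ for countably complete ultrafilters $\mathcal V_n$, and let $P$ list the images in $M$ of the seeds $[\mathrm{id}]$. This covers the Prikry and Gitik–Sharon cases. Each $M_n$ defines the rest of the iteration, so $M[P]\subseteq M_n$.

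Every element of $M$ has the form $j(f)(P{\restriction}n)$. Applying $j$ to a sequence of such functions shows that $M[P]$ contains all $\omega$-sequences from $M$. Given a set of ordinals $X\in\bigcap_nM_n$, put $Z_n=k_n(k_n^{-1}[X])$. Then $Z_n$ agrees with $X$ on $\operatorname{ran}k_n$, so
$$X=\{\xi:\xi\in Z_n\text{ for all large }n\}\in M[P].$$
By Lemma 1, $\bigcap_nM_n=M[P]$.

## 3. Proof of Theorem A

We work in the extension of $V$ by $H_0$, $K_0$, or both. The forcing is countably closed, so every $\omega$-sequence of elements of $V$ belongs to $V$. The filters $H_n$, $K_{\le n}$ and $K_{\le n}\times H_n$ are $M_n$-generic. This is known, and we include the verification in §3.3.

### 3.1. A criterion

**Lemma 2.** Every countable subset of $M$ is included in $\operatorname{ran}j(e)$ for some function $e\in V$ with domain $\kappa$.

*Proof.* Suppose that $A\in M_{n+1}$ has size at most $\kappa_{n+1}$ there. Write $A=j_{n,n+1}(f)(\gamma)$, where all values of $f$ have size at most $\kappa_n$ in $M_n$. Then $A\subseteq j_{n,n+1}(\bigcup\operatorname{ran}f)$, and $\bigcup\operatorname{ran}f$ has size at most $\kappa_n$ in $M_n$.

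Starting with a singleton and descending to $M_0$, we see that each element of $M$ lies in $j(A)$ for some $A\in V$ of size at most $\kappa$. Take a countable union of such sets and enumerate it. ∎

**Lemma 3.** Let $g_n\subseteq\mathbb Q_n$ be $M_n$-generic for each $n$. Let $N\supseteq M$ be an inner model of ZFC that contains all $\omega$-sequences from $M$. Suppose that $N$ contains a sequence $\langle F_n:n<\omega\rangle$ such that
$$p\in g_n\iff k_n(p)\in F_n\qquad(p\in\mathbb Q_n).$$
Then every set of ordinals $X\in\bigcap_nM_n[g_n]$ belongs to $N$.

Nothing is required of $F_n$ outside the range of $k_n$.

*Proof.* Since $k_n^{-1}[X]\in M_n[g_n]$, the forcing theorem gives a set $T_n\subseteq\mathbb Q_n\times\mathrm{Ord}$ in $M_n$ such that
$$k_n(\zeta)\in X\iff\exists p\in g_n\ (p,\zeta)\in T_n.$$
We claim that $\xi\in X$ if and only if the following holds:

> (†) There is a function $e\in M$ with domain $j(\kappa)$ such that, for all large $n$, some $\nu<\kappa_n$ satisfies $e(\nu)\in F_n$ and $(e(\nu),\xi)\in k_n(T_n)$.

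Suppose (†) holds. Take $n$ so large that also $e=k_n(\bar e)$ and $\xi=k_n(\zeta)$. The witness $\nu$ is below the critical point of $k_n$, so $e(\nu)=k_n(p)$ for $p=\bar e(\nu)$. Then $(p,\zeta)\in T_n$ and $p\in g_n$. Hence $\xi\in X$.

Conversely, let $\xi\in X$. For all large $n$, choose $p_n\in g_n$ with $(k_n(p_n),\xi)\in k_n(T_n)$. By Lemma 2, a single function $e=j(e_0)$ has every $k_n(p_n)$ in its range. By elementarity of $k_n$, we have $p_n=j_{0n}(e_0)(\nu)$ for some $\nu<\kappa_n$. Then $e(\nu)=k_n(p_n)$, which proves (†).

The sequences $\langle\kappa_n\rangle$, $\langle k_n(T_n)\rangle$ and $\langle F_n\rangle$ belong to $N$, and the quantifier on $e$ can be bounded by a rank initial segment of $M$. So (†) defines $X$ in $N$. ∎

### 3.2. The three intersection formulas

In each part, let $N$ be the model on the right. The $n$th model on the left computes the rest of the construction, so it includes $N$. By Lemma 1, it remains to check the hypotheses of Lemma 3.

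**Part (a).** Put $\bar H_n=\bigcup H_n$, a function from $\lambda_n$ to $\kappa_n^{<\omega}$. For $p\in H_m$, the condition $k_{m+1}(p^+)$ end-extends $k_m(p)$ at every coordinate. So $G(k_n(\alpha))$ is the union of the sequences $\bar H_m(j_{nm}(\alpha))$ for $m\ge n$. That is,
$$G(k_n(\alpha))=\bar H_n(\alpha)^\frown\langle\alpha,\ j_{n,n+1}(\alpha),\ j_{n,n+2}(\alpha),\dots\rangle. \tag{1}$$
In particular $\langle\kappa_n:n<\omega\rangle$ is a tail of $G(j(\kappa))$, so it belongs to $N$.

For $j(\kappa)\le\beta<j(\lambda)$, let $\pi_n(\beta)$ be the first entry of $G(\beta)$ that is at least $\kappa_n$, and let $G_n(\beta)$ be the part of $G(\beta)$ before that entry. For $\beta<j(\kappa)$, let $\pi_n(\beta)=\beta$. These definitions take place in $N$, and (1) gives
$$\pi_n(k_n(\alpha))=\alpha\quad(\alpha<\lambda_n),\qquad G_n(k_n(\alpha))=\bar H_n(\alpha)\quad(\kappa_n\le\alpha<\lambda_n). \tag{2}$$

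*Countable closure.* Define $d_n(f,\beta)=f(\pi_n(\beta))$. Any $y\in M_{n+1}$ equals $j_{n,n+1}(f)(\gamma)$ for some $f\in M_n$ and $\gamma<\lambda_n$. Since $\lambda_n<\kappa_{n+1}$,
$$k_{n+1}(y)=k_n(f)(\gamma)=d_n(k_n(f,\gamma)).$$
By induction, each element of $M$ has the form $(d_{n-1}\circ\dots\circ d_0)(j(c))$ with $n<\omega$ and $c\in V$. Call $(n,c)$ a *code* for it. Given an $\omega$-sequence from $M$, choose codes for its terms, apply $j$ to the sequence of codes, and decode in $N$.

*The sets $F_n$.* The condition $\bar H_n{\restriction}\kappa_n$ belongs to $M_{n+1}$ and is fixed by $k_{n+1}$, so it lies in $M$. By countable closure we may set $G_n{\restriction}\kappa_n=\bar H_n{\restriction}\kappa_n$ for all $n$, within $N$. The second equation of (2) now holds for every $\alpha<\lambda_n$.

Fix $\epsilon\in V$ assigning to each $p\in\mathbb P$ an enumeration $\epsilon(p)$ of $\operatorname{dom}p$ of length at most $\kappa$. Put
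$$F_n=\{q\in j(\mathbb P): q\text{ agrees with }G_n\text{ on }\operatorname{ran}(j(\epsilon)(q){\restriction}\kappa_n)\}.$$
If $q=k_n(p)$, the displayed range is $\{k_n(\alpha):\alpha\in\operatorname{dom}p\}$. So $k_n(p)\in F_n$ if and only if $p\subseteq\bar H_n$, that is, $p\in H_n$.

**Part (b).** The sequence $\langle\kappa_n\rangle$ can be read from $\vec K$, so $N$ contains all $\omega$-sequences from $M$ by §2. Conditions in the product of the first $n+1$ collapses have rank below $\kappa_n$, so $k_n$ fixes them. Take $F_n=K_{\le n}$.

**Part (c).** Countable closure follows from (a). Use the sets $K_{\le n}\times F_n$, with $F_n$ as in (a). ∎

### 3.3. Genericity and cardinal arithmetic

*Genericity of $H_n$.* This is due to Merimovich; see [9] and [6, §3.1]. The map $p\mapsto p^+$ preserves order. By induction and elementarity, it suffices to show that $\{p\in\mathbb P:p^+\in D\}$ is dense whenever $D\in M_1$ is dense open in $j_{01}(\mathbb P)$.

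Write $D=j_{01}(f)(\gamma)$, with all values of $f$ dense open. Since $\mathbb P$ is $\kappa^+$-closed, $D_0=\bigcap\operatorname{ran}f$ is dense open. Also $j_{01}(D_0)\subseteq D$.

Starting from any condition, build a chain $\langle p_\nu:\nu<\kappa\rangle$ such that every alteration of $p_{\nu+1}$ at fewer than $\kappa$ points of $\operatorname{dom}p_\nu$ lies in $D_0$. There are at most $\kappa$ alterations to consider at each step, and we handle them one at a time by adding new coordinates. Then every alteration of $p=\bigcup_\nu p_\nu$ at fewer than $\kappa$ points lies in $D_0$. Since $p^+\in M_1$ differs from $j_{01}(p)$ at no more than $\kappa<\kappa_1$ points, $p^+\in j_{01}(D_0)$.

*Genericity of the products.* A $\kappa_n^+$-closed forcing adds no subset of a poset of size $\kappa_n$, so generics for the two are mutually generic. Apply this inductively to $K_{\le n}$ and $K_{n+1}$ over $M_{n+1}$, and then to $K_{\le n}$ and $H_n$ over $M_n$.

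*The power of $j(\kappa)$.* Work in $N=M[G]$, where $\langle\kappa_n\rangle$ witnesses $\operatorname{cf}j(\kappa)=\omega$. By (2), the map $\beta\mapsto\langle\pi_n(\beta):n<\omega\rangle$ is injective. Hence
$$2^{j(\kappa)}\ge|j(\lambda)|^{j(\kappa)}\ge|j(\lambda^\kappa)|.$$

Conversely, let $A\subseteq j(\kappa)$ belong to $N$. Each $A\cap\kappa_n$ lies in $M_n[H_n]$, hence in $M_n$, and hence in $j(V_\kappa)$. In $V$, let $S_0=V_\kappa$ and $S_{m+1}={}^\kappa S_m\times\lambda$. The construction of codes gives each element of $j(V_\kappa)$ a code $(m,c)$ with $c\in S_m$. The set $S$ of $\omega$-sequences of such pairs has size at most $\lambda^\kappa$ in $V$. Since $N$ decodes $\langle A\cap\kappa_n:n<\omega\rangle$ from an element of $j(S)$, we get $2^{j(\kappa)}\le|j(\lambda^\kappa)|$.

*Preservation of cardinals.* We argue as in [6, §1]. We have just seen that $N$ adds no bounded subset of $j(\kappa)$ to $M$. If $2^\kappa=\kappa^+$, then $\mathbb P$ is $\kappa^{++}$-c.c. and preserves cofinalities.

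Let $\theta>j(\kappa)$ be regular in $M$, let $\rho=\operatorname{cf}^N\theta$, and write $(\rho,\theta)=k_n(\bar\rho,\bar\theta)$. Both $\bar\rho$ and $\bar\theta$ are regular in $M_n$ and different from $\kappa_n$. By Lemma 2 applied in $M_n$, the map $k_n$ is continuous at both. So in $M_n[H_n]\supseteq N$ we have $\bar\rho=\operatorname{cf}\rho=\operatorname{cf}\theta=\bar\theta$. Thus $\rho=\theta$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1. Notation and basic facts

We use the standard representation of elements of an iterate.

**(F1)** Every element of $M_\alpha$ is $j_{0\alpha}(f)(\kappa_{\eta_1},\dots,\kappa_{\eta_m})$ for some $f\in V$ and $\eta_1,\dots,\eta_m<\alpha$.

The iteration of any measure sequence stops, by Mitchell's comparison argument. Otherwise, take a regular uncountable $\theta>|\ell|^\kappa$. By Fodor's lemma, the representation (F1) of $\gamma_\alpha$ is constant on a stationary set $S\subseteq\theta$. Then $\gamma_\alpha$ is unavailable whenever $\alpha\in S$ is a limit point of $S$, a contradiction.

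For a measure sequence $v$, let $i_v$ be the final embedding of its iteration, regarded as a map from the universe into itself. Let $C_v$ be the set of the successive images of its cardinal, including the last. Thus $i_u=j$ and $C_u=\{\kappa_\alpha:\alpha\le\delta\}$. For finite lists $s$ of measure sequences, define
$$i_\emptyset=\mathrm{id},\qquad C_\emptyset=\emptyset,\qquad i_{s^\frown v}=i_s\circ i_v,\qquad C_{s^\frown v}=C_s\cup i_s(C_v).$$
A superscript indicates the model in which these are computed.

**(F2)** If $\beta<\delta$ is zero or a successor, the iteration from stage $\beta$ onward is the iteration of $j_{0\beta}(u)$ computed in $M_\beta$.

This holds because availability at a limit depends only on a tail of the earlier stages.

**(F3)** Let $Q'$ be a definable inner model of $Q$, closed under $\mu$-sequences in $Q$. If $s\in Q'$ is a list of measure sequences on cardinals at most $\mu$, then $i_s^{Q'}=i_s^Q{\restriction}Q'$ and $C_s^{Q'}=C_s^Q$.

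It suffices to check this for one measure sequence. At each stage, the image of $Q'$ is closed in the image of $Q$ under sequences whose length is the current critical point. So both models use the same functions to form the ultrapower of the image of $Q'$. By induction, the maps agree and the same indices are chosen.

### 4.2. Finite iterates

Fix $u=(\kappa,\vec U)$ as in Theorem B.

The idea is visible when $\ell=2$. The model $M_{\omega+1}$ is obtained by iterating $U_0$ for $\omega$ steps and then applying the image of $U_1$. It is also obtained by applying $U_1$ first and then iterating $U_0$ inside $\operatorname{Ult}(V,U_1)$. Therefore $M_{\omega+1}[P{\restriction}\omega]\subseteq\operatorname{Ult}(V,U_1)$.

For finite $a\subseteq\delta$, put $\beta(a)=\max a+1$, with $\beta(\emptyset)=0$. Declare $\emptyset$ *good*. For $\beta(a)\le\alpha<\delta$, declare $a\cup\{\alpha\}$ good if $a$ is good and

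- (i) $\Gamma(\alpha)=j(f)(\kappa_{\eta_1},\dots,\kappa_{\eta_m})$ for some $f\in V$ and $\eta_1,\dots,\eta_m\in a$;
- (ii) $\Gamma(\eta)<\Gamma(\alpha)$ whenever $\beta(a)\le\eta<\alpha$.

**Lemma 4.** To each good $a$ one can assign a finite iterated ultrapower $e_a:V\to Q_a$ and a list $s_a\in e_a(V_\kappa)$ with the following properties, where $\beta=\beta(a)$.

1. The map $h_a=i_{s_a}^{Q_a}$ is elementary from $Q_a$ to $M_\beta$, and $C_{s_a}^{Q_a}=\{\kappa_\eta:\eta<\beta\}$.
2. The map $k_a=j_{\beta\delta}\circ h_a$ satisfies $k_a\circ e_a=j$, and $\kappa_\eta\in\operatorname{ran}k_a$ for all $\eta\in a$.
3. If $b=a\cup\{\alpha\}$ is good and $\alpha\ge\beta$, then $\Gamma(\alpha)=k_a(\gamma)$ for some $\gamma$, and
$$Q_b=\operatorname{Ult}(Q_a,e_a(\vec U)_\gamma),\qquad s_b=s_a{}^\frown(e_a(u){\restriction}\gamma),\qquad k_b([f])=k_a(f)(\kappa_\alpha).$$

*Proof.* Start with $Q_\emptyset=V$, $e_\emptyset=\mathrm{id}$ and $s_\emptyset=\emptyset$. Suppose that $a$ has been handled, and let $b$ be as in clause 3. The ordinal $\gamma$ exists by (i) and clause 2. Put $D=e_a(\vec U)_\gamma$ and $v=e_a(u){\restriction}\gamma$. Define $Q_b$ and $s_b$ as in clause 3, and let $e_b$ be $e_a$ followed by the ultrapower map.

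In $Q_a$, the measures in $v$ are Mitchell below $D$, and there are at most $e_a(\kappa)$ of them. So $v\in Q_b$, and $s_b\in e_b(V_\kappa)$.

By (ii), the least available index stays below the image of $h_a(\gamma)$ throughout $[\beta,\alpha)$. At stage $\alpha$ it equals that image. Hence the segment from $\beta$ to $\alpha$ is the whole iteration of $h_a(v)$ in $M_\beta$. By elementarity of $h_a$,
$$g:=j_{\beta\alpha}\circ h_a=h_a\circ i_v^{Q_a}=i_{s_b}^{Q_a},\qquad C_{s_b}^{Q_a}=\{\kappa_\eta:\eta\le\alpha\}.$$

The embedding $g:Q_a\to M_\alpha$ sends $D$ to the measure used at stage $\alpha$. It therefore restricts to an elementary embedding $Q_b\to M_{\alpha+1}$, and
$$g([f]_D)=[g(f)]_{g(D)}=j_{\alpha,\alpha+1}(g(f))(\kappa_\alpha).$$
By (F3), this restriction is $h_b$, and clause 1 holds for $b$. Applying $j_{\alpha+1,\delta}$ to the last display gives the formula for $k_b$. That formula, applied to constant functions and to the identity, gives clause 2 for $b$. ∎

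The map $h_a$ sends the rank initial segments of $Q_a$ to those of $M_{\beta(a)}$, and its values lie in $Q_a$. So $M_{\beta(a)}\subseteq Q_a$, and clause 1 gives
$$M_{\beta(a)}[P{\restriction}\beta(a)]\subseteq Q_a. \tag{3}$$
Here $\beta(a)<\delta$, since $\delta$ is a limit ordinal. Also, by (F2) and elementarity of $h_a$,
$$k_a=i^{Q_a}_{s_a{}^\frown e_a(u)},\qquad C_u=C^{Q_a}_{s_a{}^\frown e_a(u)}. \tag{4}$$

### 4.3. Almost every finite set is good

We need a replacement for "all large $n$". Define filters $\mathcal F_\alpha$ on $[\delta]^{<\omega}$, for $\alpha\le\delta$, as follows.

- $A\in\mathcal F_0$ if and only if $\emptyset\in A$.
- $A\in\mathcal F_{\alpha+1}$ if and only if $\{a:a\cup\{\alpha\}\in A\}\in\mathcal F_\alpha$.
- For limit $\alpha$, $A\in\mathcal F_\alpha$ if and only if $A\in\mathcal F_\beta$ for all large $\beta<\alpha$.

By induction, $\mathcal F_\alpha$ is a proper filter containing $[\alpha]^{<\omega}$ and the sets $\{a:\eta\in a\}$ for $\eta<\alpha$. Also by induction, membership in $\mathcal F_\alpha$ is absolute to inner models. "Almost all" will refer to $\mathcal F_\delta$.

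**Lemma 5.** For each $x\in M$, almost all $a$ are good and satisfy $x\in\operatorname{ran}k_a$.

*Proof.* By (F1) and Lemma 4(2), it suffices to show that the family of good sets belongs to every $\mathcal F_\alpha$. We use induction. Only the step from $\alpha$ to $\alpha+1$ needs an argument: we must check that (i) and (ii) hold for $\mathcal F_\alpha$-almost all $a$.

For (i), apply (F1) to $\gamma_\alpha$. If $\alpha$ is not a limit, then $\beta(a)=\alpha$ for $\mathcal F_\alpha$-almost all $a$, and (ii) is vacuous.

If $\alpha$ is a limit, choose $\eta_0<\alpha$ such that $\gamma_\alpha\in\operatorname{ran}j_{\eta_0\alpha}$ and $\Gamma$ omits the value $\Gamma(\alpha)$ on $[\eta_0,\alpha)$. At every stage $\eta\in(\eta_0,\alpha)$, the preimage of $\gamma_\alpha$ is available but is not chosen. So $\Gamma(\eta)<\Gamma(\alpha)$. Thus (ii) holds whenever $\eta_0\in a$. ∎

### 4.4. The intersection

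**Lemma 6.** If a set of ordinals $X$ belongs to $Q_a$ for every good $a$, then $X\in M[P,\Gamma]$.

*Proof.* Fix a limit ordinal $\Theta>\kappa^+$ with $X\in V_\Theta$. In $V$, choose a function $R$ on $V_\Theta\times\ell$ such that
$$[R(y,\gamma)]_{U_\gamma}=y\quad\text{whenever }y\in V_\Theta\cap\operatorname{Ult}(V,U_\gamma).$$
Let $a,b,\alpha,\gamma$ be as in Lemma 4(3). Each $y\in Q_b\cap e_a(V_\Theta)$ is represented by $e_a(R)(y,\gamma)$, so
$$k_b(y)=j(R)\bigl(k_a(y),\Gamma(\alpha)\bigr)(\kappa_\alpha). \tag{5}$$

Working in $M[P,\Gamma]$, define pairs $(X_a,t_a)$ for *all* finite $a\subseteq\delta$. Start with $(X_\emptyset,t_\emptyset)=(j(X),\emptyset)$. For $b=a\cup\{\alpha\}$ with $\alpha\ge\beta(a)$, put
$$(X_b,t_b)=j(R)\Bigl(\bigl(X_a,\ t_a{}^\frown(j(u){\restriction}\Gamma(\alpha))\bigr),\ \Gamma(\alpha)\Bigr)(\kappa_\alpha).$$
Use $(\emptyset,\emptyset)$ if the right side is undefined or is not a pair. By induction, using (5) with $y=(X,s_b)$, we have $(X_a,t_a)=k_a(X,s_a)$ for every good $a$.

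In $V$, let $\Phi(x,s)=\{\xi\in\mathrm{Ord}:i_{s^\frown u}(\xi)\in x\}$, for sets $x$ and lists $s$ in $V_\Theta$. Put $Z_a=j(\Phi)(X_a,t_a)$, or $Z_a=\emptyset$ if this is undefined. The family $\langle Z_a\rangle$ belongs to $M[P,\Gamma]$.

For good $a$, equation (4) gives $Z_a=k_a(k_a^{-1}[X])$, so $Z_a$ agrees with $X$ on $\operatorname{ran}k_a$. By Lemma 5,
$$X=\{\xi<\Theta:\xi\in Z_a\text{ for almost all }a\}.$$
Since "almost all" is absolute, this defines $X$ in $M[P,\Gamma]$. That model does not need to recognize which sets are good. ∎

**Lemma 7.** Every proper initial segment of $\Gamma$ belongs to $M[P]$. If $\ell<\kappa^+$, then $\Gamma\in M[P]$.

*Proof.* Let $\rho\le\ell$ with $\rho<\kappa^+$. The measures $U_\gamma$ for $\gamma<\rho$ are distinct and normal, and there are at most $\kappa$ of them. By diagonal intersection, they have pairwise disjoint sets of measure one. So there is a function $c$ on $\kappa$ that equals $\gamma$ almost everywhere with respect to $U_\gamma$, for each $\gamma<\rho$.

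If $\Gamma(\eta)<j(\rho)$, then Łoś's theorem at stage $\eta$ gives $j_{0,\eta+1}(c)(\kappa_\eta)=j_{\eta,\eta+1}(\gamma_\eta)$. Hence
$$\Gamma(\eta)=j(c)(\kappa_\eta).$$
If $\ell<\kappa^+$, take $\rho=\ell$, and we are done.

Suppose that $\ell=\kappa^+$ and $\alpha<\delta$. Take a good $a$ containing $\alpha$. By (ii), the values of $\Gamma{\restriction}\alpha$ are at most $\max_{\eta\in a}\Gamma(\eta)$. By (F1), this maximum is below $j(\rho)$ for some $\rho<\kappa^+$. So $\Gamma{\restriction}\alpha\in M[P]$. ∎

For $\alpha<\delta$, (F2) shows that $M_{\alpha+1}\subseteq M_\alpha$ includes $M$ and contains the parts of $P$ and $\Gamma$ above $\alpha$. Together with Lemma 7 and (3), this gives
$$M[P,\Gamma]\ \subseteq\ \bigcap_{\alpha<\delta}M_\alpha[P{\restriction}\alpha]\ \subseteq\ \bigcap_{a\text{ good}}Q_a.$$
By Lemmas 1 and 6, the three classes are equal. They are closed under $\kappa$-sequences because each finite iterate $Q_a$ is. If $\ell<\kappa^+$, they equal $M[P]$ by Lemma 7.

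### 4.5. Length $\kappa^+$

It remains to show that $\Gamma\notin M[P]$ when $\ell=\kappa^+$. No index is available at stage $\delta$, so $\operatorname{ran}\Gamma=j(\kappa^+)$. Also $\delta\le j(\kappa)$, since $\eta\le\kappa_\eta<j(\kappa)$ for $\eta<\delta$.

For sets of ordinals $x,C$ and a pair $\tau=(x,\zeta)$, let $\tau^C$ be the $\zeta$th element in the canonical well-order of $L[x,C]$. This is absolute to inner models. Suppose that $\Gamma\in M[P]$. Then $\Gamma=\tau^{C_u}$ for some $\tau\in M$.

For any such pair $\sigma$ and any measure sequence $w$ on a measurable cardinal $\mu$, let $B(\sigma,w)$ be the set of ordinals $\gamma$ with the following property:

> There are a list $s\in V_\mu$ and an ordinal $\nu<\mu$ such that, for $t=s^\frown w$, the set $i_t(\sigma)^{C_t}$ is a function sending $i_t(\nu)$ to $i_t(\gamma)$.

Each pair $(s,\nu)$ contributes at most one $\gamma$. So ZFC proves $|B(\sigma,w)|\le\mu$.

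Given $\eta<\delta$, use Lemma 5 to find a good $a$ and $\sigma,\nu,\gamma\in Q_a$ with
$$(\tau,\eta,\Gamma(\eta))=k_a(\sigma,\nu,\gamma).$$
By (4), the pair $(s_a,\nu)$ witnesses in $Q_a$ that $\gamma\in B(\sigma,e_a(u))$. Applying $k_a$ gives $\Gamma(\eta)\in B(\tau,j(u))^M$.

Thus $j(\kappa^+)$ is included in a set of size at most $j(\kappa)$ in $M$. This contradiction completes the proof of Theorem B. ∎
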